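\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}

\title{Flatness approach to the Ehrenpreis-Malgrange type theorem for differential equations with commensurate time lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

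\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsubara-Heo's theorem on solvability and on the density of exponential polynomial solutions for systems of partial differential equations with constant coefficients and commensurate time lags. The fibres of the operator ring $\cH$ over the polynomial ring are principal ideal domains. Because of this, division with bounds over $\cH$ follows from the classical fundamental principle and one inequality for holomorphic functions on the unit disc. Neither residue currents nor the structure theory of $\cH$ are needed.
\end{abstract}

\section{Introduction}

By the work of L. Ehrenpreis, B. Malgrange and V. P. Palamodov, a system of linear partial differential equations with constant coefficients on a convex open set has two basic properties (\cite{Eh}, \cite{Ho}, \cite{P}). It can be solved whenever its right hand side satisfies the algebraic compatibility conditions, and the solutions of the homogeneous system are limits of exponential polynomial solutions. This paper concerns systems which also contain the shift
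\[
(\sigma u)(x)=u(x_1+1,x_2,\dots,x_n).
\]
As in \cite{MH}, we call them $D\Delta$-equations. We identify an operator with its symbol, so that $z_j$ stands for $\partial/\partial x_j$ and $\sigma=e^{z_1}$.

The ring generated by the $z_j$ and $\sigma^{\pm1}$ is too small to express all compatibility conditions. For instance, $u'=f_1$ and $(\sigma-1)u=f_2$ force $f_2(x)=\int_x^{x+1}f_1$, and this integral operator has the symbol $(e^z-1)/z$. The appropriate rings, due to H. Gl\"using-L\"uer\ss en \cite{GL} in one variable, are
\begin{equation}
\cH_1=\CC(z_1)[\sigma^{\pm1}]\cap\cO(\CC),\qquad \cH=\cH_1[z_2,\dots,z_n]\subset\cO(\CC^n).
\end{equation}
An element of $\cH$ has the form $g=p/\phi$ with $p\in\CC[z,\sigma^{\pm1}]$ and $0\ne\phi\in\CC[z_1]$. It acts on functions by the rule
\begin{equation}\label{action}
g\cdot u=p(\partial,\sigma)v,\qquad\text{where }\phi(\partial_1)v=u.
\end{equation}
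Let $\mathbf E$ be the space of exponential polynomials, that is, the span of the functions $x^\beta e^{\langle x,\alpha\rangle}$, where $\alpha\in\CC^n$ and $\langle x,\alpha\rangle=\sum x_j\alpha_j$. Let $\cB$ be the sheaf of hyperfunctions. Our purpose is to give a new proof of the following result of S.-J. Matsubara-Heo.

\begin{thm}[{\cite[Theorem 1.2]{MH}}]\label{main}
Let $\Omega$ be a convex open set with $\Omega+\RR\mathbf e_1=\Omega$. Suppose that $\Omega\subset\RR^n$ and $\mathscr F\in\{C^\infty,\cB\}$, or that $\Omega\subset\CC^n$ and $\mathscr F=\cO$. Let $\PP$ be an $r_1\times r_0$ matrix over $\cH$, and let $M=\cH^{1\times r_0}/\cH^{1\times r_1}\PP$.
\begin{enumerate}
\item[(1)] $\Ext^i_{\cH}(M,\mathscr F(\Omega))=0$ for all $i>0$.
\item[(2)] For $\mathscr F=C^\infty$ and $\mathscr F=\cO$, the solutions of $\PP\mathbf u=0$ in $\mathbf E^{r_0\times1}$ are dense among the solutions in $\mathscr F(\Omega)^{r_0\times1}$.
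\end{enumerate}
\end{thm}

Put $R=\CC[z_1,\dots,z_n]$ and $\cA=\cO(\CC^n)$, and let $\cA_\Omega\subset\cA$ be the Paley-Wiener space of $\Omega$ (Definition \ref{weight}). The main difficulty in Theorem \ref{main} is the division with bounds
\begin{equation}\label{DWB}
\cA_\Omega^{1\times r_0}\cap\cA^{1\times r_1}\PP=\cA_\Omega^{1\times r_1}\PP.
\end{equation}
This identity holds for all $\PP$ as soon as the single module $\cA/\cA_\Omega$ is flat over $\cH$. By the classical theory this module is flat over $R$, so its flatness over $\cH$ can be tested on the fibres of $R\to\cH$. Every fibre is a principal ideal domain, and hence we only have to exclude torsion. Thus the problem for a matrix becomes a problem of dividing by \emph{one} element of $\cH$ on an \emph{algebraic} variety, where we may even lose a polynomial factor. We solve it by an elementary estimate along the orbits of a vector field.

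Let us recall some earlier work. For general systems of convolution equations the density statement is false \cite{Gu}. C. A. Berenstein, B. A. Taylor and A. Yger \cite{BTY} treated two difference-differential equations in two variables with commensurate delays and discrete spectrum. Berenstein and Yger \cite{BY} later studied ideals of exponential polynomials through functional equations of Bernstein-Sato type. On the algebraic side, Gl\"using-L\"uer\ss en \cite{GL} determined the structure of $\cH_1$, and H. Bourl\`es and U. Oberst \cite{BO} obtained solvability theorems for entire functions of exponential type. The proof of Theorem \ref{main} in \cite{MH} first builds finite free resolutions over $\cH$, using the ideal theory of $\cH_1$, a bound on the global dimension and the Lequain-Simis theorem. It then attaches Hefer forms and the residue currents of \cite{AW} to a resolution, estimates the currents by \cite{BY}, and combines a weighted integral formula with the classical fundamental principle.

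Of these tools we keep only the last one. We use both of its halves, division and extension, and only for ideals of polynomials (Theorem \ref{EP}). The other results we quote are textbook theorems, and none of them concerns difference operators or the ring $\cH$.

The paper is arranged as follows. In Section 2 we compute the fibres of $\cH$ and derive a flatness criterion, which also shows that $\cH$ is coherent. Section 3 contains the estimate. In Section 4 we prove (\ref{DWB}), and in Section 5 we deduce Theorem \ref{main}.

Several ideas are borrowed. Expressing (\ref{DWB}) by the flatness of a quotient goes back to the flat couples of J.-P. Serre \cite{Se}. Proposition \ref{criterion} is a form of Grothendieck's fibrewise flatness criterion without finiteness assumptions; see \cite{Ha} for closely related statements. Differentiating exponential polynomials in order to produce a polynomial multiplier is in the spirit of \cite{BY}, and Lemma \ref{disc} is a variant of the usual estimate for a quotient of holomorphic functions (cf. \cite{Ho2}). Section 5 follows the standard arguments of \cite{Ho} and \cite{Ko}, as does \cite{MH}.

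\section{Ring $\cH$ and its fibres}

For a prime ideal $\fp\subset R$, let $V(\fp)\subset\CC^n$ be its zero set and $k(\fp)$ the fraction field of $R/\fp$. For an $R$-module $N$ we write $N(\fp)=N\otimes_Rk(\fp)$. This is the localization of $N/\fp N$ at $R\setminus\fp$.

\begin{defn}
A prime ideal $\fp\subset R$ is called \emph{dominant} if $\fp\cap\CC[z_1]=0$.
\end{defn}

\begin{lem}\label{fibres}
\hfill
\begin{enumerate}
\item[(1)] $\cH$ is stable under each $\partial/\partial z_j$, and every $g\in\cH$ satisfies an estimate
\begin{equation}\label{growth}
|g(z)|\le C(1+|z|)^le^{l|\Real z_1|}.
\end{equation}
\item[(2)] $\cH$ is flat over $R$.
\item[(3)] If $\fp$ is dominant, then $\cH(\fp)$ is the Laurent polynomial ring $k(\fp)[\sigma^{\pm1}]$. Otherwise $\cH(\fp)=k(\fp)$.
\item[(4)] The kernel of $\cH\to\cH(\fp)$ is $\fp\cH$. In particular, $\fp\cH$ is a prime ideal.
\end{enumerate}
\end{lem}

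\begin{proof}
It suffices to check (1) for $g=p/\phi\in\cH_1$. The derivative of $g$ is entire and lies in $\CC(z_1)[\sigma^{\pm1}]$. The estimate holds because $1/\phi$ is bounded outside some disc and $g$ is bounded on that disc.

The module $\cH_1$ is torsion free, hence flat, over $\CC[z_1]$. Since $\cH=\cH_1\otimes_{\CC[z_1]}R$, we obtain (2), and also $\cH(\fp)=\cH_1\otimes_{\CC[z_1]}k(\fp)$.

If $\fp$ is dominant, then $k(\fp)\supset\CC(z_1)$. Now (3) follows from the identity $\cH_1\otimes_{\CC[z_1]}\CC(z_1)=\CC(z_1)[\sigma^{\pm1}]$ and the transcendence of $e^{z_1}$ over $\CC(z_1)$. If $\fp$ is not dominant, it contains some $z_1-\alpha$. For $q\in\cH_1$ the function $(q-q(\alpha))/(z_1-\alpha)$ again belongs to $\cH_1$. Thus $\cH_1/(z_1-\alpha)\cH_1=\CC$ and $\cH(\fp)=k(\fp)$.

Finally, tensoring the inclusion $R/\fp\subset k(\fp)$ with the flat module $\cH$ gives (4).
\end{proof}

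\begin{prop}\label{criterion}
Let $N$ be an $\cH$-module which is flat over $R$. Assume that for every dominant prime $\fp$, every $g\in\cH\setminus\fp\cH$ and every $h\in N$,
\begin{equation}\label{T}
gh\in\fp N\quad\Longrightarrow\quad ah\in\fp N\ \text{ for some }a\in R\setminus\fp.
\end{equation}
Then $N$ is flat over $\cH$.
\end{prop}

\begin{proof}
Call an $\cH$-module $M$ \emph{good} if $\Tor_i^{\cH}(M,N)=0$ for all $i>0$. Extensions and directed unions of good modules are good. We have to show that every module is good.

\emph{Step 1. For every prime $\fp\subset R$, every $\cH(\fp)$-module $M$ is good.}
If $\fp$ is dominant, (\ref{T}) shows that $N(\fp)$ is torsion free over the principal ideal domain $\cH(\fp)$. Otherwise $\cH(\fp)$ is a field. In both cases $N(\fp)$ is flat over $\cH(\fp)$. Let $L_\bullet$ be a free resolution of $N$ over $\cH$. Over $R$ it is a flat resolution of a flat module, so $L_\bullet(\fp)$ is a free resolution of $N(\fp)$ over $\cH(\fp)$. As $M\otimes_{\cH}L_\bullet=M\otimes_{\cH(\fp)}L_\bullet(\fp)$, we get
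\[
\Tor_i^{\cH}(M,N)=\Tor_i^{\cH(\fp)}(M,N(\fp))=0\qquad(i>0).
\]

\emph{Step 2. Noetherian induction in $R$.}
Suppose that some $\cH$-module is not good. Among the ideals of $R$ which annihilate such a module choose a maximal one, $\fp$, and let $M$ be a module with $\fp M=0$ which is not good. Clearly $\fp\ne R$. If $ab\in\fp$ with $a,b\notin\fp$, then $aM$ and $M/aM$ are annihilated by $\fp+(b)$ and $\fp+(a)$ respectively. Both are then good, and so is $M$, which is absurd. Hence $\fp$ is prime.

Let $M'$ and $M''$ be the kernel and the cokernel of the localization map $M\to M(\fp)$. Each finitely generated submodule of $M'$ or $M''$ is annihilated by $\fp+(a)$ for some $a\in R\setminus\fp$. Therefore $M'$ and $M''$ are good. For $i>0$ the long exact sequences now give injections
\[
\Tor_i^{\cH}(M,N)\hookrightarrow\Tor_i^{\cH}(M/M',N)\hookrightarrow\Tor_i^{\cH}(M(\fp),N).
\]
The last group vanishes by Step 1. Thus $M$ is good, a contradiction.
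\end{proof}

As a first application we recover the coherence of $\cH$. Recall Chase's theorem \cite[Theorem 2.1]{Ch}: for a commutative ring, coherence is equivalent to the flatness of all products of flat modules, and also to the flatness of all products of copies of the ring.

\begin{cor}\label{coherent}
$\cH$ is coherent. Consequently, every finitely presented $\cH$-module has a resolution, possibly infinite, by free modules of finite rank.
\end{cor}

\begin{proof}
Let $N=\cH^\Lambda$ be a product of copies of $\cH$. Since $R$ is Noetherian, $N$ is flat over $R$ and $\fp N=(\fp\cH)^\Lambda$. Since $\fp\cH$ is prime, (\ref{T}) holds with $a=1$. Hence $N$ is flat over $\cH$.
\end{proof}

\begin{rem}
The fibres explain the choice of the ring. For $R[\sigma^{\pm1}]$, the fibre over $\fp=(z_1)$ would contain the non-zero element $\sigma-1$, which annihilates $\cA(\fp)$. With two independent shifts, one would meet Laurent polynomial rings in two variables, over which torsion free modules need not be flat. Counterexamples in both situations are given in \cite[Sections 2 and 5]{MH}.
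\end{rem}

\section{Vector fields and growth estimates}

From now on, $\Omega$ is a non-empty convex open subset of $\RR^n$ or of $\CC^n$ with $\Omega+\RR\mathbf e_1=\Omega$.

\begin{defn}\label{weight}
A \emph{weight} is a function on $\CC^n$ of the form
\[
w(z)=C(1+|z|)^le^{H_K(z)},\qquad H_K(z)=\sup_{x\in K}\Real\langle x,z\rangle,
\]
where $C>0$, $l\ge0$, and $K\subset\Omega$ is non-empty, compact and convex. A function $h\in\cA$ is \emph{admissible on} a set $V\subset\CC^n$ if $|h|\le w$ on $V$ for some weight $w$. We denote by $\cA_\Omega$ the space of entire functions which are admissible on $\CC^n$.
\end{defn}

A sum of two weights is dominated by a weight. We also use the following two properties.
\begin{enumerate}
\item[(W1)] If $w$ is a weight, then $\sup_{|\zeta-z|\le1}w(\zeta)\le C'w(z)$ with $C'$ independent of $z$.
\item[(W2)] The product of a weight and $C(1+|z|)^le^{l|\Real z_1|}$ is a weight.
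\end{enumerate}
The first holds because $H_K$ is Lipschitz. The second holds because $H_K(z)+l|\Real z_1|$ is the support function of $K+[-l,l]\mathbf e_1\subset\Omega$. By (W2) and (\ref{growth}), the functions admissible on a given set form an $\cH$-module. In particular $\cA_\Omega$ is an $\cH$-module.

The aim of this section is the following statement.

\begin{prop}\label{key}
Let $\fp$ be a dominant prime, $V=V(\fp)$, $g\in\cH\setminus\fp\cH$ and $h\in\cA$. If $gh$ is admissible on $V$ (resp.\ vanishes on $V$), then there is $a\in R\setminus\fp$ such that $ah$ is admissible on $V$ (resp.\ vanishes on $V$).
\end{prop}

We need two lemmas. The first allows us to replace $g$ by a power of its derivative along $V$. The second shows that derivatives lead from $g$ to a polynomial.

\begin{lem}\label{disc}
Let $u$ and $v$ be holomorphic near the closed unit disc, and let $\|\cdot\|$ be the maximum norm on this disc. For every integer $m\ge1$,
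\begin{equation}
|u'(0)|^{2m}|v(0)|\le9^m\|u\|^m\|u^mv\|.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\|u\|=1$ and $v(0)\neq0$. Let $I(f)$ be the mean of $\log|f|$ over the unit circle. The function $\log|u|$ is subharmonic and non-positive, and the Poisson kernel at a point $t$ with $|t|=1/3$ is at least $1/2$. Hence $2\log|u(t)|\le I(u)$ for such $t$. Also $\log|v(0)|\le I(v)$. Therefore
\[
|u(t)|^{2m}|v(0)|\le e^{I(u^mv)}\le\|u^mv\|\qquad(|t|=1/3).
\]
It remains to use Cauchy's inequality $|u'(0)|\le3\max_{|t|=1/3}|u(t)|$.
\end{proof}

\begin{lem}\label{field}
Let $\fp$ be a dominant prime. There is a vector field $D=\sum_jb_j\,\partial/\partial z_j$ with $b_j\in R$ such that
\begin{enumerate}
\item[(1)] $D\fp\subset\fp$;
\item[(2)] every ideal $J\subset\cH$ with $\fp\cH\subsetneq J$ and $DJ\subset J$ meets $R\setminus\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=k(\fp)$. Complete $z_1$ to a transcendence basis $z_1,y_2,\dots,y_d$ of $k$ over $\CC$, and put $S=\CC[z_1,y_2,\dots,y_d]$. Then $k$ is a finite separable extension of the fraction field $k_0$ of $S$. The derivation $\partial/\partial z_1$ of $S$ therefore extends to a derivation $\delta$ of $k$. We extend it further to $k[\sigma^{\pm1}]$ by $\delta\sigma=\sigma$. Since $\delta z_1=1$, taking a common denominator gives $b_1,\dots,b_n\in R$ with $b_1\notin\fp$ and $\delta z_j=b_j/b_1$ in $k$. This defines $D$.

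Let $\pi:\cH\to\cH(\fp)=k[\sigma^{\pm1}]$ be the natural map. We have
\begin{equation}\label{commute}
\pi(Df)=\pi(b_1)\,\delta\pi(f)\qquad(f\in\cH).
\end{equation}
Indeed, this is true for $f=z_j$ and $f=\sigma$, and it extends to every $f=p/\phi$ by the product and quotient rules, because $\pi(\phi)$ is invertible. Assertion (1) follows.

Let $J$ be as in (2). By Lemma \ref{fibres} (4) and (\ref{commute}),
\[
J'=\{\pi(f)/\pi(a)\mid f\in J,\ a\in R\setminus\fp\}
\]
is a non-zero ideal of $k[\sigma^{\pm1}]$ which is stable under $\delta$. The quotient by $J'$ has finite dimension over $k$, hence over $k_0$. So $J'$ contains an element
\[
s_0+s_1\sigma+\dots+s_m\sigma^m,\qquad s_j\in S,\quad s_m\ne0.
\]
For $s\in S$ we have $(\delta-i)(s\sigma^j)=(\partial s/\partial z_1+(j-i)s)\sigma^j$. Thus, for $i<m$, a power of $\delta-i$ annihilates $s_i\sigma^i$, while $\delta-i$ maps $S\sigma^m$ injectively into itself. Applying $\prod_{0\le i<m}(\delta-i)^l$ with $l$ large, we find $s\sigma^m\in J'$ with $0\ne s\in S$. This is a unit, so $\pi(f)=\pi(a)$ for some $f\in J$ and $a\in R\setminus\fp$. Then $a\in f+\fp\cH\subset J$.
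\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $J$ be the set of $f\in\cH$ such that $f^mh$ is admissible on $V$ (resp.\ vanishes on $V$) for some $m\ge1$. It is the radical of an ideal, hence an ideal, and it contains $\fp\cH$ and $g$. Take $D$ from Lemma \ref{field}. It suffices to show that $DJ\subset J$, for then $J$ contains an element of $R\setminus\fp$, and a power of this element is the required $a$.

Put $b=(b_1,\dots,b_n)$. For $z\in V$, let $B_z$ be the closed unit ball centred at $z$, and let $\rho(z)=1+\max_{B_z}|b|$. The function $\rho$ has polynomial growth. Fix $z\in V$. Since $\max_{B_z}|b|/\rho(z)<1$, Picard iteration solves
\[
\gamma'(t)=b(\gamma(t))/\rho(z),\qquad\gamma(0)=z
\]
by a map $\gamma$ which is holomorphic near the closed unit disc and takes values in $B_z$. For any entire function $f$,
\[
(f\circ\gamma)^{(j)}(0)=\rho(z)^{-j}(D^jf)(z)\qquad(j\ge0).
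\]
If $f\in\fp$, all these derivatives vanish, because $D\fp\subset\fp$. Hence $\gamma$ takes values in $V\cap B_z$.

Now let $f\in J$, with exponent $m$. Lemma \ref{disc} for $u=f\circ\gamma$ and $v=h\circ\gamma$ gives
\begin{equation}
|(Df)(z)|^{2m}|h(z)|\le(3\rho(z))^{2m}\,\max_{B_z}|f|^m\,\max_{V\cap B_z}|f^mh|\qquad(z\in V).
\end{equation}
If $f^mh$ vanishes on $V$, the right hand side is zero. If $f^mh$ is admissible on $V$, it is dominated by a weight, by (\ref{growth}), (W1) and (W2). In either case $Df\in J$.
\end{proof}

\section{Division with bounds}

We first state the classical results that we use. The following facts are standard consequences of the comparison of algebraic and analytic local rings \cite{Se} and of Cartan's Theorem B \cite[Chapter VII]{Ho}.

\begin{thm}\label{Cartan}
\hfill
\begin{enumerate}
\item[(1)] $\cA$ is flat over $R$. For a prime ideal $\fp\subset R$, the ideal $\fp\cA$ consists of all entire functions which vanish on $V(\fp)$.
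\item[(2)] Let $\PP$ be an $r_1\times r_0$ matrix over $\cA$. An element of $\cA^{1\times r_0}$ lies in $\cA^{1\times r_1}\PP$ if its germ at each $\alpha\in\CC^n$ lies in $\cO_\alpha^{1\times r_1}\PP$.
\end{enumerate}
\end{thm}

The next theorem is the fundamental principle for polynomial ideals. Part (2) is its extension statement in the case of a prime ideal, whose only Noetherian operator is the identity. For $\Omega\subset\RR^n$ the references use the variable $\sqrt{-1}\,z$ in place of $z$.

\begin{thm}[{\cite[Theorem 4.2]{Eh}, \cite[IV, \S5]{P}; see also \cite[\S\S7.6, 7.7]{Ho}}]\label{EP}
\hfill
\begin{enumerate}
\item[(1)] For every ideal $I\subset R$ one has $\cA_\Omega\cap I\cA=I\cA_\Omega$.
\item[(2)] If $\fp\subset R$ is prime and $h\in\cA$ is admissible on $V(\fp)$, then $h$ coincides on $V(\fp)$ with an element of $\cA_\Omega$.
\end{enumerate}
\end{thm}

We can now pass from $R$ to $\cH$.

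\begin{thm}\label{division}
The modules $\cA$, $\cA/\cA_\Omega$ and $\cA_\Omega$ are flat over $\cH$. The identity (\ref{DWB}) holds for every $r_1\times r_0$ matrix $\PP$ over $\cH$.
\end{thm}

\begin{proof}
For $N=\cA$, the hypotheses of Proposition \ref{criterion} hold by Theorem \ref{Cartan} (1) and the vanishing case of Proposition \ref{key}. So $\cA$ is flat over $\cH$.

Next let $N=\cA/\cA_\Omega$. Since $\cA$ is flat over $R$, for every ideal $I\subset R$ we have
\[
\Tor_1^R(R/I,N)=\Ker(\cA_\Omega/I\cA_\Omega\to\cA/I\cA).
\]
This is zero by Theorem \ref{EP} (1), so $N$ is flat over $R$. The class of $h\in\cA$ lies in $\fp N$ if and only if $h\in\cA_\Omega+\fp\cA$. By Theorems \ref{Cartan} (1) and \ref{EP} (2), this means exactly that $h$ is admissible on $V(\fp)$. Thus (\ref{T}) is the admissible case of Proposition \ref{key}, and $N$ is flat over $\cH$.

The module $\cA_\Omega$ is the kernel of a surjection between flat $\cH$-modules, so it is flat too. Finally, let $M=\cH^{1\times r_0}/\cH^{1\times r_1}\PP$. Since $\Tor_1^{\cH}(M,N)=0$, the map $M\otimes_{\cH}\cA_\Omega\to M\otimes_{\cH}\cA$ is injective. This is the map
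\[
\cA_\Omega^{1\times r_0}/\cA_\Omega^{1\times r_1}\PP\longrightarrow\cA^{1\times r_0}/\cA^{1\times r_1}\PP,
\]
and its injectivity is (\ref{DWB}).
\end{proof}

\section{Ehrenpreis-Malgrange type theorem for $D\Delta$-equations}

We begin with the action of $\cH$. By (\ref{growth}) and the Paley-Wiener-Schwartz theorem, each $g\in\cH$ can be written as $g(z)=T_g(e^{\langle\cdot,z\rangle})$ for a unique distribution $T_g$ on $\RR^n$ with compact support in $\RR\mathbf e_1$. The formula
\begin{equation}
(g\cdot u)(x)=T_g\bigl(u(x+\cdot)\bigr)
\end{equation}
makes $\cH$ act continuously on the smooth, or holomorphic, functions on any open set invariant under $\RR\mathbf e_1$. This action commutes with restriction to smaller such sets, and $g\cdot e^{\langle x,z\rangle}=g(z)e^{\langle x,z\rangle}$. Note that any $\cH$-module structure in which $z_j$ and $\sigma$ act as $\partial/\partial x_j$ and the shift obeys the rule (\ref{action}), since $u=\phi\cdot v$ implies $g\cdot u=(g\phi)\cdot v=p\cdot v$.

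Let $F$ be the Fr\'echet space $C^\infty(\Omega)$ if $\Omega\subset\RR^n$, and $\cO(\Omega)$ if $\Omega\subset\CC^n$. The theorems of Paley-Wiener-Schwartz and Ehrenpreis-Martineau (\cite[V, \S3]{P}, \cite[\S4.5]{Ho}) say that
\begin{equation}
F'\longrightarrow\cA_\Omega,\qquad\mu\longmapsto\hat\mu(z)=\mu(e^{\langle\cdot,z\rangle})
\end{equation}
is bijective. In the complex case the polynomial factor in a weight is absorbed by enlarging $K$. We regard functionals on $F^{r\times1}$ as row vectors. The transpose of $\PP:F^{r_0\times1}\to F^{r_1\times1}$ is then given by $\widehat{\nu\circ\PP}=\hat\nu\,\PP$.

\begin{prop}\label{annihilator}
Let $\PP$ be an $r_1\times r_0$ matrix over $\cH$, and put $\mathbf E_\PP=\{\mathbf u\in\mathbf E^{r_0\times1}\mid\PP\mathbf u=0\}$. A functional $\mu\in(F^{r_0\times1})'$ vanishes on $\mathbf E_\PP$ if and only if $\mu=\nu\circ\PP$ for some $\nu\in(F^{r_1\times1})'$.
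\end{prop}

\begin{proof}
The condition is clearly sufficient. Conversely, let $\mu$ vanish on $\mathbf E_\PP$. By (\ref{DWB}) and Theorem \ref{Cartan} (2), it is enough to show that the germ of $\hat\mu$ at each $\alpha\in\CC^n$ lies in $\cO_\alpha^{1\times r_1}\PP$.

Suppose that this fails at $\alpha$, and let $\mathfrak m$ be the maximal ideal of $\cO_\alpha$. By Krull's intersection theorem, $\hat\mu\notin\cO_\alpha^{1\times r_1}\PP+\mathfrak m^l\cO_\alpha^{1\times r_0}$ for some $l$. Hence there is a linear form on finite jets,
\[
\lambda(h_1,\dots,h_{r_0})=\sum_j\bigl(q_j(\partial_z)h_j\bigr)(\alpha)
\]
with polynomials $q_j$, which vanishes on $\cO_\alpha^{1\times r_1}\PP$ but not at $\hat\mu$. Put
\[
\mathbf u(x)={}^t(q_1(x),\dots,q_{r_0}(x))\,e^{\langle x,\alpha\rangle}.
\]
Differentiation with respect to $z$ shows that $\tau(\mathbf u)=\lambda(\hat\tau)$ for every $\tau\in(F^{r_0\times1})'$. In particular $\nu(\PP\mathbf u)=\lambda(\hat\nu\,\PP)=0$ for all $\nu\in(F^{r_1\times1})'$, so $\mathbf u\in\mathbf E_\PP$. But $\mu(\mathbf u)=\lambda(\hat\mu)\ne0$, a contradiction.
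\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Density.}
By Proposition \ref{annihilator}, a continuous functional which vanishes on $\mathbf E_\PP$ vanishes on all solutions of $\PP\mathbf u=0$ in $F^{r_0\times1}$. The Hahn-Banach theorem gives (2).

\emph{Step 2. Assertion (1) for $C^\infty$ and $\cO$.}
A continuous linear map between Fr\'echet spaces has closed range if and only if its transpose has weak$^*$ closed range \cite[IV, 7.7]{Sch}. By Proposition \ref{annihilator}, the range of the transpose of any matrix over $\cH$ is an annihilator, so it is weak$^*$ closed. Thus every matrix over $\cH$ acts on vectors over $F$ with closed range.

By Corollary \ref{coherent}, there is an exact sequence
\begin{equation}\label{resolution}
\cdots\longrightarrow\cH^{1\times r_2}\xrightarrow{\times\PP_2}\cH^{1\times r_1}\xrightarrow{\times\PP_1}\cH^{1\times r_0}\longrightarrow M\longrightarrow0.
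\end{equation}
For $i>0$, the group $\Ext^i_{\cH}(M,F)$ is the cohomology of
\[
F^{r_{i-1}\times1}\xrightarrow{\PP_i}F^{r_i\times1}\xrightarrow{\PP_{i+1}}F^{r_{i+1}\times1}.
\]
Let $\mu\in(F^{r_i\times1})'$ vanish on $\Image\PP_i$, that is, $\hat\mu\,\PP_i=0$. By Theorem \ref{division}, (\ref{resolution}) stays exact after tensoring with $\cA_\Omega$. So $\hat\mu=\hat\nu\,\PP_{i+1}$ for some functional $\nu$, and $\mu$ vanishes on $\Ker\PP_{i+1}$. Hence $\Image\PP_i$ is dense in $\Ker\PP_{i+1}$. It is also closed, and so the two spaces are equal.

\emph{Step 3. Assertion (1) for $\cB$.}
Let $\Omega\subset\RR^n$. For $I\subset\{1,\dots,n\}$ put
\[
U_I=\{x\in\Omega+\sqrt{-1}\,\RR^n\mid\Image x_j\ne0\text{ for all }j\in I\},\qquad\mathcal C^p=\bigoplus_{|I|=p}\cO(U_I).
\]
Each $U_I$ is a finite disjoint union of convex open sets invariant under $\RR\mathbf e_1$. By Step 2, $\Ext^i_{\cH}(M,\mathcal C^p)=0$ for all $i>0$ and all $p$.

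By Leray's theorem, the relative \v Cech complex $\mathcal C^\bullet$ computes the groups $H^p_\Omega(U_\emptyset,\cO)$. By Sato's theorem these vanish for $p\ne n$, and for $p=n$ the group is $\cB(\Omega)$ (\cite[Chapter 2]{KKK}). Thus we have an exact sequence
\begin{equation}
0\longrightarrow\mathcal C^0\longrightarrow\cdots\longrightarrow\mathcal C^n\longrightarrow\cB(\Omega)\longrightarrow0.
\end{equation}
The \v Cech differentials are $\cH$-linear. The module structure induced on $\cB(\Omega)$ extends the usual derivatives and shift, so it is the one given by (\ref{action}). Split the sequence into short exact sequences
\[
0\to Z^{p-1}\to\mathcal C^p\to Z^p\to0\qquad(0\le p\le n),
\]
with $Z^{-1}=0$ and $Z^n=\cB(\Omega)$. For $i>0$ they give $\Ext^i_{\cH}(M,Z^p)\simeq\Ext^{i+1}_{\cH}(M,Z^{p-1})$. Therefore
\[
\Ext^i_{\cH}(M,\cB(\Omega))\simeq\Ext^{i+n+1}_{\cH}(M,Z^{-1})=0.\qedhere
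\]
\end{proof}

\end{document}
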